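\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\Ava}{(\As,\va)}
\newcommand{\sg}{\sigma}
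\newcommand{\sgT}{\sigma_T}
\newcommand{\vphi}{\varphi}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\ad}{{\sim}}

\title{A comonadic characterisation of invariance under\\
generated substructures in the finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over arbitrary structures, the first-order sentences invariant under generated
substructures are those of the bounded fragment, or of hybrid logic. This
classical theorem is known to fail in the finite. We prove a theorem which takes
its place. We introduce a family of idempotent comonads $\VV_h$, and show that a
sentence of quantifier rank $q$ is invariant in the finite if and only if it is
$\VV_{4q}$-invariant. The index is optimal up to a constant factor. It follows
that the classical theorem does hold for finite structures of bounded branching,
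with a tight non-elementary bound, and we determine exactly the classes of finite
frames over which the bounded fragment suffices. We also show that no syntactic
replacement is possible: the finite invariants have no recursively enumerable
first-order syntax. Finally, even over arbitrary structures, the depth to which
an invariant sentence can see has no computable bound.
\end{abstract}

\section{Introduction}

A characterisation theorem matches a fragment of first-order logic with a
semantic property. One of the oldest goes back to Feferman and Kreisel
\cite{FK66,Fef68}: a sentence depends only on the part of a structure reachable
from its constants if and only if it can be written with bounded quantifiers.
Areces, Blackburn and Marx \cite{ABM01} obtained it as the characterisation
theorem for hybrid logic.

A few such theorems survive restriction to finite structures, notably those for
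bisimulations \cite{Ros97,Ott04} and homomorphisms \cite{Ros08}. Many do not
\cite{Tai59,Gur84}, and Alechina and Gurevich \cite{AG97} proposed looking for
new characterisations to replace them. For generated substructures, the following
is known.
\begin{itemize}
\item Abramsky and Marsden \cite{AM21} proved, for finite as well as arbitrary
structures, that the bounded fragment captures invariance under
\emph{$k$-generated} substructures for some $k$. Here a bound on depth is part of
the hypothesis. They asked whether that hypothesis can be derived from plain
invariance constructively, with a bound on $k$, and by an argument which also
works in the finite \cite[Section 7.3]{AM21}.
\item Bogaerts, ten Cate, McLean and Van den Bussche \cite{BCMV24} exhibited a
formula which is invariant in the finite, but for which no $k$ exists. Van
Benthem, ten Cate and Yang \cite{BCY26} refuted the one-sided preservation
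theorem as well.
\item For two hybrid logics without the binder $\downarrow$, Hodkinson
\cite{Hod25} proved characterisations which do hold in the finite.
\end{itemize}
Thus in the finite, an invariant sentence can see arbitrarily far. To our
knowledge, there has been no description of which reachable elements it can see.

We shall give such a description. The resource which matters is not the length of
a walk, but how hard the walk is to observe. A walk of any length is cheap if two
elements can see all of it between them. Iterating this idea $h$ times gives the
\emph{visibility comonad} $\VV_h$. Our results are as follows.
\begin{itemize}
\item Over finite structures, a sentence of quantifier rank $q$ is invariant
under generated substructures iff it is $\VV_{4q}$-invariant
(Theorem~\ref{thm:main}). Conversely, with the help of three auxiliary relations,
an invariant sentence of rank $O(h)$ can see every element of the $\VV_h$-part
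(Lemma~\ref{lem:cert}).
\item The Feferman--Kreisel theorem \emph{holds in the finite} when branching is
bounded (Theorem~\ref{thm:branch}). No bound on in-degree is needed. The depth
$k$ is a tower of height $O(q)$, and this is optimal (Theorem~\ref{thm:tower}).
We deduce the finite version of a theorem of \cite{BCMV24} on algebras of partial
functions.
\item We give a necessary and sufficient condition on a class of finite frames
for all invariant sentences to be bounded over it (Theorem~\ref{thm:dich}).
\item Without a bound on branching, no recursively enumerable set of first-order
sentences captures the finite invariants (Theorem~\ref{thm:nosyntax}). Over
arbitrary structures, where $k$ does exist, it has no computable bound
(Theorem~\ref{thm:nobound}).
\end{itemize}
So the constructive, uniform proof requested in \cite{AM21} exists when branching
is bounded. In general it exists only after depth is replaced by visibility.

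The main tool is a directed counterpart of the Workspace Lemma of
\cite{AM21,Ott04}. That lemma adds disjoint copies of a structure, and yields
locality in the Gaifman graph. Our workspace has to be attached to the structure
by incoming edges, and needs a different construction.

\section{Preliminaries}

We follow the conventions of \cite{AM21}. Fix a finite relational vocabulary
$\sg$, a subset $\sgT \subseteq \sg$ of binary \emph{transition relations}, and
constants $c_1,\ldots,c_m$ with $m \geq 1$. Structures are written $\Ava$, where
$\va$ interprets the constants, and homomorphisms must preserve $\va$. The
\emph{frame} of a structure is its reduct to $\sgT$ and the constants. All
substructures are induced. We write $\equiv_q$ for agreement on sentences of
quantifier rank at most $q$, which is characterised by the $q$-round
Ehrenfeucht--Fra\"iss\'e game \cite{Lib04}.

We write $x \to y$, and call $y$ a \emph{successor} of $x$, if $E(x,y)$ for some
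$E \in \sgT$. A \emph{walk} of length $l \geq 0$ is a sequence
$x_0 \to \cdots \to x_l$. A set is \emph{closed} if it contains the successors of
its members. A non-empty set is \emph{strongly connected} if each member can be
reached from every other by a walk inside the set. In particular, singletons are
strongly connected.

The \emph{generated substructure} $\RR\Ava$ consists of the endpoints of walks
starting in $\va$. Allowing only walks of length at most $k$ gives the
\emph{$k$-generated substructure} $\RR_k\Ava$. For an operation $G$ on
structures, a sentence $\vphi$ is \emph{$G$-invariant} over a class $\CC$ if
\[ \Ava \models \vphi \iff G\Ava \models \vphi \qquad
\text{for all } \Ava \in \CC . \]
Thus invariance under generated substructures is $\RR$-invariance.

A sentence is \emph{bounded} if its quantifiers all have the form
$\exists x.[E(t,x) \wedge \psi]$ or $\forall x.[E(t,x) \to \psi]$, where
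$E \in \sgT$ and $t$ is a constant or a variable other than $x$. In a unimodal
vocabulary, these sentences have the same expressive power as hybrid logic
\cite{ABM01}.

\begin{lemma}\label{lem:bounded}
A bounded sentence of quantifier rank $k$ is $\RR_k$-invariant. From any sentence
$\vphi$ and any $k$, one can compute a bounded sentence which holds in $\Ava$ iff
$\RR_k\Ava \models \vphi$.
\end{lemma}
\begin{proof}
The first statement is an induction on syntax, as in \cite{AM21}. For the second,
replace each quantifier $\exists y$ by the disjunction of all chains of at most
$k$ bounded existential quantifiers leading from a constant to $y$. Treat
universal quantifiers dually.
\end{proof}

A homomorphism is \emph{locally injective} if it is injective on the successors
of each element. An \emph{ambient class} is either a class which contains every
structure admitting a locally injective homomorphism to one of its members, or
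the class of finite members of such a class. Ambient classes are closed under
substructures. Examples, each in a general and a finite version, are:
\begin{itemize}
\item all structures;
\item the structures with acyclic frames;
\item the \emph{$d$-branching} structures, in which every element has at most $d$
$E$-successors for each $E \in \sgT$.
\end{itemize}

\section{The visibility comonad}

\begin{definition}
In a structure $\As$, we define \emph{$h$-walks} and \emph{$h$-views} by
induction on $h \geq 0$.
\begin{itemize}
\item A $0$-walk is a walk of length at most $1$.
\item The $h$-view $V_h(x)$ is the set of endpoints of $h$-walks starting at $x$.
\item An $(h+1)$-walk is a walk, of any length, whose elements all lie in
$V_h(z) \cup V_h(z')$ for some $z,z' \in A$.
\end{itemize}
We put $V_h(\va) := \bigcup_i V_h(a_i)$.
\end{definition}
We think of $z$ and $z'$ as observers. They need not lie on the walk.

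\begin{lemma}\label{lem:walks}
\begin{enumerate}
\item Every segment of an $h$-walk is an $h$-walk. Hence an $h$-walk from $x$
lies inside $V_h(x)$.
\item The concatenation of two $h$-walks is an $(h+1)$-walk. In particular, every
$h$-walk is an $(h+1)$-walk, and every walk of length at most $2^h$ is an
$h$-walk.
\item Homomorphisms send $h$-walks to $h$-walks.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), use (1), with the starting points of the two
walks as observers. Part (3) follows by induction on $h$, using the images of the
observers.
\end{proof}

Call $\Ava$ \emph{$h$-visible} if $A = V_h(\va)$. We define $\VV_h\Ava$ to be the
substructure on the union of all $h$-visible substructures of $\Ava$. Visibility
of a substructure is computed inside that substructure, so the observers must
belong to it. Note that the universe of $\VV_h\Ava$ depends only on the frame.

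\begin{proposition}\label{prop:comonad}
$\VV_h$ is an idempotent comonad, whose coalgebras are the $h$-visible
structures. We have
\[ \RR_{2^h}\Ava \subseteq \VV_h\Ava \subseteq \RR\Ava . \]
If a substructure $(\Bs,\va)$ of $\Ava$ contains $\VV_h\Ava$, then
$\VV_h(\Bs,\va) = \VV_h\Ava$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:walks}(3) applied to inclusions, $\VV_h\Ava$ is $h$-visible. It
is therefore the largest $h$-visible substructure, which gives the last
statement. By the same lemma, the image of an $h$-visible structure under a
homomorphism into $\Ava$ induces an $h$-visible substructure, and so lies in
$\VV_h\Ava$. Hence the $h$-visible structures form a coreflective subcategory,
with the inclusions $\VV_h\Ava \hookrightarrow \Ava$ as counit. The first
displayed inclusion follows from Lemma~\ref{lem:walks}(2), and the second is
clear.
\end{proof}

\begin{example}\label{ex:acyclic}
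A $1$-visible frame can be arbitrarily deep, even if it is acyclic. Take a path
$y_0 \to \cdots \to y_n$, pointed at $y_0$. For $1 \leq i < n$, add a path $Q_i$
of length $i+1$ from $y_0$ to $y_{i+1}$ with new inner vertices, and add edges
from $y_i$ to these inner vertices. Each $Q_i$ lies in $V_0(y_0) \cup V_0(y_i)$,
so the frame is $1$-visible. It is acyclic, and $y_n$ is at distance $n$ from
$y_0$.
\end{example}

\section{Semantic characterisation of the invariant sentences}

Our main result applies uniformly to finite and to arbitrary structures.

\begin{theorem}[Characterisation Theorem]\label{thm:main}
Let $\CC$ be an ambient class, and let $\vphi$ be a first-order sentence of
quantifier rank $q$. The following are equivalent:
\begin{enumerate}
\item $\vphi$ is invariant under generated substructures over $\CC$.
\item For every $\Ava \in \CC$ and every substructure $\Bs$ containing
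$V_{4q}(\va)$, we have $\Ava \models \vphi$ iff $(\Bs,\va) \models \vphi$.
\end{enumerate}
If $\CC$ consists of finite structures, these are also equivalent to:
\begin{enumerate}
\item[3.] $\vphi$ is $\VV_{4q}$-invariant over $\CC$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Characterisation Theorem}

The theorem rests on the following lemma, which we prove in the next subsection.

\begin{lemma}[Directed Workspace Lemma]\label{lem:work}
Let $\Bs$ be a substructure of $\Ava$ containing $V_{4q}(\va)$. There is a
structure $\Ws$, containing $\As$ and a disjoint copy of $\Bs$ as closed
substructures, such that
\[ (\Ws,\va) \equiv_q (\Ws,\vb), \]
where $\vb$ is the copy of $\va$ in the copy of $\Bs$. There is a locally
injective homomorphism $\Ws \to \As$ sending both $\va$ and $\vb$ to $\va$. If
$\As$ is finite, then $\Ws$ is finite.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
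Assume (1), and take $\Ws$ from the lemma. Both $(\Ws,\va)$ and $(\Ws,\vb)$ belong
to $\CC$. Since the two copies are closed, $\RR(\Ws,\va) = \RR\Ava$ and
$\RR(\Ws,\vb) \cong \RR(\Bs,\va)$. Hence
\[ \Ava \models \vphi \iff (\Ws,\va) \models \vphi \iff (\Ws,\vb) \models \vphi
\iff (\Bs,\va) \models \vphi , \]
which is (2). Conversely, (2) implies (1) because $\RR\Ava$ contains
$V_{4q}(\va)$.

Now suppose that $\CC$ consists of finite structures, and assume (2). Starting
from $\Ava$, repeatedly pass to the substructure on $V_{4q}(\va)$, computed in the
current structure. Each step preserves the truth value of $\vphi$, and retains
$\VV_{4q}\Ava$ by Lemma~\ref{lem:walks}(3). The process stops at a $4q$-visible
substructure, which must be $\VV_{4q}\Ava$. This proves (3). Finally, (3) implies
(1) because $\VV_{4q}\RR\Ava = \VV_{4q}\Ava$.
\end{proof}

\subsection{Proof of the Directed Workspace Lemma}

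Duplicator will maintain an isomorphism between forward neighbourhoods of the
elements played. When Spoiler plays $x$, its neighbourhood splits into two parts.
One part can be reached from the old neighbourhood by walks which $x$ itself
observes. This part was therefore matched in the previous round, where a higher
visibility index was used. The other part receives no edges from the first, so
Duplicator can answer with a fresh copy of it.

The difficulty is to supply all these copies in a finite structure, since Spoiler
may go on to play inside them. We add the copies in layers, one strongly connected
piece at a time, and allow fewer kinds of piece in the higher layers. The general
idea of replacing an infinite saturation by finitely many graded stages is
familiar from Rossman's work on homomorphisms \cite{Ros08}.

\subsubsection{Labelled graphs}

A \emph{labelled graph} is a directed graph $(W,\to)$ with a map
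$\lambda : W \to A$ which preserves $\to$ and is injective on the successors of
each vertex. We make it into a $\sg$-structure $\Ws$ as follows:
\[ \begin{array}{lcll}
R^{\Ws}(w_1,\ldots,w_k) & \iff & R^{\As}(\lambda w_1,\ldots,\lambda w_k)
& (R \notin \sgT), \\
E^{\Ws}(w,w') & \iff & w \to w' \text{ and } E^{\As}(\lambda w,\lambda w')
& (E \in \sgT).
\end{array} \]
Then $\to$ is the union of the transition relations of $\Ws$, and $\lambda$ is a
locally injective homomorphism. A \emph{match} is a label-preserving isomorphism
between two induced subgraphs of $W$. Every match is a partial isomorphism of
$\Ws$.

Let $W_0$ be the disjoint union of the graphs $(A,\to)$ and $(B,\to)$, labelled by
the identity and the inclusion. We shall extend $W_0$ without ever giving an old
vertex a new successor. So $\As$ and the copy of $\Bs$ will be closed
substructures of $\Ws$.

\subsubsection{The finite workspace}

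Suppose that $n := |A|$ is finite. For $0 \leq j \leq q$, put $r_j := 4(q-j)$.
Define
\[ \ell_q := 0, \qquad \ell_{j-1} := \ell_j + n(n+1)^{\ell_j} + 1, \qquad
s := (m+q)\,n\,(n+1)^{\ell_0}, \qquad t := s(s+1). \]
Vertices will have \emph{heights} in $\{0,\ldots,qt\}$, and those of $W_0$ have
height $0$. For $1 \leq j \leq q$, \emph{zone $j$} is the set of heights $i$ with
$(j-1)t < i \leq jt$.

Let $i$ be in zone $j$, and suppose that $W_{i-1}$ has been built. A
\emph{pattern of height $i$} is a pair $(Z,O)$ such that:
\begin{itemize}
\item $Z \subseteq A$ is strongly connected, and $Z \subseteq V_{r_j}(z)$ for some
$z \in A$;
\item $O \subseteq Z \times W_{i-1}$;
\item adding to $W_{i-1}$ a copy of the induced graph $(Z,\to)$, labelled by the
inclusion and with outgoing edges $O$, yields a labelled graph.
\end{itemize}
We obtain $W_i$ by adding $s+1$ disjoint such copies for every pattern of height
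$i$. These copies are called \emph{blocks}, and their vertices have height $i$.
Put $W := W_{qt}$. This is a finite labelled graph with the following properties.
\begin{description}
\item[(W1)] No edge increases height, and an edge leaving a block strictly
decreases it.
\item[(W2)] A strongly connected subset of $W$ lies in one block, or in one of the
two summands of $W_0$. So it has constant height, and $\lambda$ maps it
isomorphically onto an induced subgraph of $(A,\to)$.
\item[(W3)] Each vertex has at most $n$ successors. So at most $(n+1)^{\ell}$
vertices can be reached from it by walks of length at most $\ell$.
\end{description}

\subsubsection{The strategy}

A walk in $W$ is \emph{$j$-admissible} if it has length at most $\ell_j$ and its
image under $\lambda$ is an $r_j$-walk in $\As$. This depends only on its sequence
of labels, and is inherited by initial segments. Let $N_j(\vu)$ be the set of
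endpoints of $j$-admissible walks starting at entries of $\vu$.

Let $\vu$ and $\vv$ be the tuples on the two sides after $j$ rounds. They have
length $m+j$, and begin with $\va$ and $\vb$ respectively. Duplicator maintains
the following condition.
\begin{description}
\item[$\Inv(j)$:] There is a match $p : N_j(\vu) \to N_j(\vv)$ with
$p(\vu) = \vv$ such that, for every $w$ in its domain, the heights of $w$ and
$p(w)$ are either equal or both at most $jt$.
\end{description}
Since matches are partial isomorphisms, $\Inv(q)$ implies that Duplicator wins.

A $0$-admissible walk from $\va$ stays inside $V_{4q}(\va) \subseteq B$. Hence the
$0$-admissible walks from $\vb$ are exactly the copies of those from $\va$. This
gives $\Inv(0)$.

Now let $1 \leq j \leq q$, and let $p$ witness $\Inv(j-1)$ for $\vu$ and $\vv$. The
condition is symmetric, so we may assume that Spoiler extends $\vu$ by a vertex
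$x$. Write $r := r_j$.

\paragraph{Step 1: the part which is already matched.}
Let $X$ be the union of $N_j(x)$ with all blocks in zones $\geq j$ which meet
$N_j(x)$. By (W3),
\begin{equation}\label{eq:size}
|X| \leq n(n+1)^{\ell_j} \qquad\text{and}\qquad |\mathrm{dom}\,p| + |X| \leq s .
\end{equation}
The labels of a block in a zone $\geq j$ lie in a single $r$-view. So the image of
a walk inside such a block is an $(r+1)$-walk. By Lemma~\ref{lem:walks}(2),
\begin{equation}\label{eq:labels}
\lambda(X) \subseteq V_{r+2}(\lambda x) .
\end{equation}
Let $K$ be the least set which contains $N_j(\vu)$, and contains every successor
in $X$ of each of its members. Put $Y := X \setminus K$. Then
$N_j(\vu x) \subseteq K \cup Y$, and there are no edges from $K$ to $Y$.

\medskip\noindent\textbf{Claim.} \emph{If $w \in K$, then $w$ and its successors
lie in $\mathrm{dom}\,p$, and $p$ maps the successors of $w$ onto those of $p(w)$.}
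\medskip

To see this, take a walk $\gamma$ from some $u_i$ to $w$ which consists of a
$j$-admissible walk followed by at most $|X|$ steps to vertices of $X$. By
\eqref{eq:size}, its length is less than $\ell_{j-1}$. By \eqref{eq:labels}, its
labels lie in $V_{r+2}(\lambda u_i) \cup V_{r+2}(\lambda x)$. So $\lambda\gamma$
and all its one-step extensions in $\As$ lie in
$V_{r+3}(\lambda u_i) \cup V_{r+3}(\lambda x)$. They are therefore $(r+4)$-walks,
and $r+4 = r_{j-1}$.

It follows that $\gamma$ and its one-step extensions are $(j-1)$-admissible, and
lie in $\mathrm{dom}\,p$. The walk $p\gamma$ starts at $v_i$ and has the same
labels as $\gamma$, so its one-step extensions lie in $\mathrm{ran}\,p$. Since $p$
is an isomorphism of induced subgraphs, the Claim follows.

\paragraph{Step 2: copying the rest.}
By the Claim and \eqref{eq:size}, $|K \cup Y| \leq s$. Zone $j$ is the union of
$s+1$ disjoint intervals of $s$ heights each. Choose one of them, $I$, which
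contains the height of no vertex of $K \cup Y$. Each such vertex then lies either
\emph{above} or \emph{below} $I$. By $\Inv(j-1)$, the map $p$ preserves the heights
of the vertices of $K$ above $I$, and sends those below $I$ to vertices below $I$.

Call the strongly connected components of the graph induced on $Y$ \emph{pieces}.
Suppose that a block in a zone $\geq j$ meets $Y$. Then it is contained in $X$. It
cannot meet $K$, since by strong connectivity it would then be contained in $K$.
So, by (W2), it is a piece. All other pieces have height at most $(j-1)t$, and lie
in $N_j(x)$.

List the pieces so that edges between distinct pieces run from later to earlier
ones. Give each piece a \emph{target height}. A piece above $I$ keeps its own
height. The pieces below $I$, of which there are at most $s$, receive strictly
increasing heights in $I$, in the order of the list.

Put $p' := p$ on $K$. We extend $p'$ to the pieces in order, mapping each onto a
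block of its target height. For the next piece $C$, put
\[ Z := \lambda(C), \qquad
O := \{ (\lambda w, p'(w')) \mid w \in C,\ w' \in (K \cup Y) \setminus C,\
w \to w' \} . \]
Each $w'$ here lies in $K$ or in an earlier piece, so $p'(w')$ is defined. We check
the three conditions for $(Z,O)$ to be a pattern of the target height.
\begin{itemize}
\item By (W2), $Z$ is strongly connected. If $C$ is a block in a zone $\geq j$,
its target height lies in that same zone, so $Z$ is allowed there. Otherwise
$Z \subseteq V_r(\lambda x)$, and the target height lies in zone $j$.
\item Each $p'(w')$ is lower than the target height. Suppose first that $C$ is
above $I$. Then $C$ is a block, so $\hgt(w') < \hgt(C)$ by (W1). The height of
$p'(w')$ is either $\hgt(w')$ or at most $\max I$, as required. Suppose instead
that $C$ is below $I$. Then $w'$ is below $I$ too. If $w' \in K$, then $p'(w')$ is
below $I$. If $w' \in Y$, its piece is earlier, and has a smaller target height.
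\item The successors of the copy of $w \in C$ carry the labels of distinct
successors of $w$. So adding the copy yields a labelled graph.
\end{itemize}
There are $s+1$ blocks with this pattern and height. By \eqref{eq:size}, one of
them is disjoint from $\mathrm{ran}\,p$ and from the blocks already chosen in this
round. Let $p'$ map $C$ onto it, preserving labels.

The resulting map $p'$ on $K \cup Y$ is injective and preserves labels. Moreover:
\begin{enumerate}
\item[(a)] For $w \in Y$, the successors of $p'(w)$ are exactly the vertices
$p'(w')$ with $w \to w'$ and $w' \in K \cup Y$.
\item[(b)] For $w \in K$, the successors of $p'(w)$ are exactly the vertices
$p(w')$ with $w \to w'$. No such $w'$ is in $Y$, and no such $p(w')$ is in $p'(Y)$.
\end{enumerate}
Here (a) holds by construction, and (b) by the Claim and the choice of blocks.
Hence $p'$ is a match.

\paragraph{Step 3: restoring the invariant.}
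Duplicator answers with $y := p'(x)$. The match $p'$ sends $j$-admissible walks
from $\vu x$ to $j$-admissible walks from $\vv y$. We show by induction on length
that every $j$-admissible walk from $\vv y$ arises in this way.

This is clear for length $0$. Suppose that such a walk consists of $p'\gamma$
followed by one step to $w''$, where $\gamma$ is $j$-admissible from $\vu x$ and
ends at $w$. By (a) and (b), there is a successor $w'$ of $w$ with the same label
as $w''$, such that $w'' = p'(w')$ provided that $w' \in K \cup Y$. The extension
of $\gamma$ by $w'$ has the same labels as the given walk, so it is
$j$-admissible. Hence $w' \in N_j(\vu x) \subseteq K \cup Y$, which completes the
induction.

Thus $p'$ restricts to a match from $N_j(\vu x)$ onto $N_j(\vv y)$. The height
condition holds on $K$ by $\Inv(j-1)$, and on $Y$ because $\max I \leq jt$. This
establishes $\Inv(j)$, and proves the lemma for finite $\As$.

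\subsubsection{Completing the proof of the Directed Workspace Lemma}

If $\kappa := |A|$ is infinite, the same strategy works without heights or length
bounds. Build a chain $(W_\alpha)_{\alpha < \kappa^+}$, taking unions at limits. To
form $W_{\alpha+1}$, consider all extensions of $W_\alpha$ to a labelled graph with
at most $\kappa$ new vertices in which $W_\alpha$ is closed. Add one copy of each,
up to isomorphism over $W_\alpha$, with disjoint sets of new vertices. Let $W$ be
the union of the chain.

Call a walk $j$-admissible if its image is an $r_j$-walk, and delete the height
condition from $\Inv(j)$. Every $N_j(\vu)$ has size at most $\kappa$. In Step~1,
take $X := N_j(x)$; the proof of the Claim still applies. In Step~2, choose
$\alpha$ with $\mathrm{ran}\,p \subseteq W_\alpha$, using the regularity of
$\kappa^+$. Then $W_{\alpha+1} \setminus W_\alpha$ contains a copy of the whole of
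$Y$ satisfying (a), and (b) follows as before. Step~3 is unchanged. \qed

\section{Bounded branching}

Let $D := d\,|\sgT|$, and define $k_0 := 1$ and $k_{h+1} := 2(D+1)^{k_h}$.

\begin{lemma}\label{lem:radius}
In a $d$-branching structure, every element of $V_h(x)$ can be reached from $x$ in
at most $k_h$ steps.
\end{lemma}
\begin{proof}
This is clear for $h=0$. If it holds for $h$, then every $h$-view has at most
$(D+1)^{k_h}$ elements. So an $(h+1)$-walk visits at most $k_{h+1}$ distinct
elements, and we can cut out its repetitions.
\end{proof}

\begin{theorem}[Characterisation Theorem for bounded branching]\label{thm:branch}
Let $\CC$ be the class of all $d$-branching structures, or the class of finite
ones. For a sentence $\vphi$ of quantifier rank $q$, the following are equivalent
over $\CC$:
\begin{enumerate}
\item $\vphi$ is invariant under generated substructures.
\item $\vphi$ is invariant under $k_{4q}$-generated substructures.
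\item $\vphi$ is equivalent to a bounded sentence.
\end{enumerate}
The bounded sentence can be computed from $\vphi$ and $d$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:radius}, $\RR_{k_{4q}}\Ava$ contains $V_{4q}(\va)$. So (1) implies
(2) by Theorem~\ref{thm:main}. The rest follows from Lemma~\ref{lem:bounded}, since
$\RR_k\RR = \RR_k$.
\end{proof}

In particular, over finite $d$-branching Kripke models, hybrid logic is exactly the
fragment of first-order logic invariant under generated submodels. The Gaifman
graphs of these models can have unbounded degree, and can have diameter $2$ while
the directed depth is unbounded.

\subsection{Connection with algebras of partial functions}

Consider structures whose relations $f_1,\ldots,f_e$, with $e \geq 1$, are partial
functions, all regarded as transition relations. A formula $\vphi(x,y)$ is
\emph{function-preserving} if it defines a partial function. It is \emph{forward}
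if $\As \models \vphi(a,b)$ holds exactly when $b$ lies in $\RR(\As,a)$ and
$\vphi(a,b)$ holds there.

Bogaerts et al.\ \cite{BCMV24} showed that, over arbitrary structures, the forward
function-preserving operations are generated by four operations:
\begin{itemize}
\item composition, which we write from left to right;
\item intersection;
\item antidomain $\ad f$, the identity on the points where $f$ is undefined;
\item preferential union $f \sqcup g := f \cup (\ad f)g$.
\end{itemize}
We obtain the finite version, which as far as we know was open.

\begin{corollary}
Over finite structures whose relations are partial functions, a first-order formula
is forward and function-preserving iff it is equivalent to a term in these four
operations.
\end{corollary}
\begin{proof}
Terms have both properties, by induction. Conversely, let $\vphi$ have them, and
let $P$ be a new unary predicate. The sentence
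$\exists y.[\vphi(c_1,y) \wedge P(y)]$ is $\RR$-invariant over finite $1$-branching
structures, and hence $\RR_k$-invariant for some $k$. Taking $P = \{b\}$, we see
that $\As \models \vphi(a,b)$ iff $b$ lies in $\RR_k(\As,a)$ and $\vphi(a,b)$ holds
there.

The rest is as in the unrestricted case. The term $(\ad f_1)f_1$ is empty, and its
antidomain is the identity. So every word in $f_1,\ldots,f_e$, including the empty
word, is given by a term. Consider the tests $\ad(w \cap w')$ for words $w,w'$ of
length at most $k+1$. Their joint outcome at $a$ determines $\RR_k(\As,a)$ up to
isomorphism. Hence, for each outcome, $\vphi$ either has no value at $a$, or has
the value of a fixed word. In the latter case, compose the tests or their
antidomains so as to select the outcome, and follow them by that word. The
preferential union of these finitely many terms defines $\vphi$.
\end{proof}

\section{When the bounded fragment suffices}

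We next show that $\VV_h$ is not merely an upper bound on what invariant sentences
can see. Let $\sg^*$ extend $\sgT$ by two unary predicates $T$, $P$ and a $4$-ary
relation $L$.

\begin{lemma}[Certificate Lemma]\label{lem:cert}
For each $h$ there is a $\sg^*$-sentence $\Theta_h$ of quantifier rank $O(h)$,
$\RR$-invariant over all finite structures, with the following property. Every
finite frame $\Fs$ has interpretations of $T$ and $L$ such that, for every
interpretation of $P$, the sentence $\Theta_h$ holds iff $P$ meets $\VV_h\Fs$.
\end{lemma}

As in the classical counterexamples \cite{Tai59,Gur84}, we use a linear order to
certify that a finite path has no gaps. The additional task is to prevent
unreachable elements from spoiling the certificates.

\begin{proof}
Write $x \leadsto y$ if $x \to y$ and both $x$ and $y$ satisfy $T$. For a formula
$\alpha(u)$, let $\Path(x,y;\alpha)$ say that $L(x,y,\cdot,\cdot)$ is a reflexive
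linear order on the set defined by $\alpha$, with first element $x$ and last
element $y$, and that $u \leadsto v$ whenever $v$ immediately follows $u$ in this
set. Let $\pi_0(x,y)$ and $\rho_0(x,y)$ both be $x = y \vee x \leadsto y$. Define
\begin{align*}
\pi_{j+1}(x,y) := \pi_j(x,y) \vee \exists z z'.\,\big[\,
 &\Path(x,y;\, L(x,y,u,u)) \\
 &\wedge\ \forall u.\,(L(x,y,u,u) \to \pi_j(z,u) \vee \pi_j(z',u))\,\big], \\
\rho_{j+1}(x,y) := \rho_j(x,y) \vee \exists z z'.\ \
 &\Path\big(x,y;\, L(x,y,u,u) \wedge (\rho_j(z,u) \vee \rho_j(z',u))\big).
\end{align*}
These formulas have rank $O(j)$. For finite $\As$ we have:
\begin{enumerate}
\item[(i)] If $\As \models \rho_j(x,y)$, then $y$ is reachable from $x$ along
$\leadsto$.
\item[(ii)] If $\Ds$ is a substructure closed under $\leadsto$, and
$\Ds \models \pi_j(x,y)$, then $\As \models \rho_j(x,y)$.
\end{enumerate}
Statement (i) follows from finiteness. For the inductive step of (ii), suppose that
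$z,z' \in \Ds$ witness the second disjunct of $\pi_{j+1}(x,y)$. Let $Q$ be the set
defined in $\As$ by $L(x,y,u,u) \wedge (\rho_j(z,u) \vee \rho_j(z',u))$. By (i), $Q$
lies in $\Ds$. By the induction hypothesis, $Q$ contains every $u \in \Ds$ with
$L(x,y,u,u)$. So $Q$ is exactly the path certified in $\Ds$, and $z,z'$ witness
$\rho_{j+1}(x,y)$.

Let $\chi$ be the sentence
$\big(\forall y.\bigvee_i \pi_h(c_i,y)\big) \wedge \exists y.P(y)$. Let $\Theta_h$
say that the set $S := \{ y \mid \bigvee_i \rho_h(c_i,y) \}$ is closed under
$\leadsto$, and that the substructure on $S$ satisfies $\chi$. This has rank $O(h)$.

Given a finite $\Ava$, let $\Ds$ be the substructure reachable from $\va$ along
$\leadsto$. By (i), $S$ lies in $\Ds$, and $S$ contains $\va$. If $\Theta_h$ holds,
then $S$ is all of $\Ds$, so $\Ds \models \chi$. Conversely, if $\Ds \models \chi$,
then $S$ is all of $\Ds$ by (ii), so $\Theta_h$ holds. Since $\Ds$ is determined by
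$\RR\Ava$, the sentence $\Theta_h$ is $\RR$-invariant.

Finally, given $\Fs$, interpret $T$ as the universe of $\VV_h\Fs$, and compute walks
and views inside this substructure. Whenever $y$ is reachable from $x$, take the
least $j$ with $y \in V_j(x)$. Choose a $j$-walk from $x$ to $y$ without repetitions,
and let $L(x,y,\cdot,\cdot)$ be its order. Put no other tuples in $L$. By induction
on $j$, $y \in V_j(x)$ implies that $\pi_j(x,y)$ holds in the substructure on $T$.
Hence this substructure, which is $\Ds$, satisfies $\chi$ iff it meets $P$.
\end{proof}

\begin{theorem}\label{thm:dich}
For any class $\FF$ of finite frames, the following are equivalent:
\begin{enumerate}
\item In every vocabulary with transition relations $\sgT$, every sentence which is
$\RR$-invariant over all finite structures is equivalent to a bounded sentence over
the structures with frames in $\FF$.
\item For every $h$ there is $k$ such that $\VV_h\Fs \subseteq \RR_k\Fs$ for all
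$\Fs \in \FF$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2), let $\vphi$ be invariant of rank $q$, and choose $k$ for $h = 4q$. If the
frame of $\Ava$ is in $\FF$, then $\VV_h\RR_k\Ava = \VV_h\Ava$ by
Proposition~\ref{prop:comonad}. By Theorem~\ref{thm:main}, $\Ava$ and $\RR_k\Ava$
agree on $\vphi$. Now apply Lemma~\ref{lem:bounded}.

Suppose that (2) fails for $h$. For each $k$, choose $\Fs \in \FF$ and an element $b$
of $\VV_h\Fs$ outside $\RR_k\Fs$. Expand $\Fs$ as in the Certificate Lemma, once with
$P = \{b\}$ and once with $P = \emptyset$. The two expansions disagree on $\Theta_h$,
but have the same $k$-generated substructure. So no bounded sentence of rank $k$ is
equivalent to $\Theta_h$ over $\FF$.
\end{proof}

For example, (2) holds for \emph{graded} frames, in which the elements have integer
levels and every transition raises the level by one. A walk meets each level at most
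once, so by induction an $h$-walk has length less than $2^{h+1}$. By
Example~\ref{ex:acyclic}, (2) fails for acyclic frames.

\subsection{Optimality of the bounds}

Let $\tow(0) := 1$ and $\tow(j+1) := 2^{\tow(j)}$. For bisimulation invariance,
exponential depth suffices \cite{Ott04}. Here the cost is non-elementary, as it is
for several other translations in model theory \cite{DGKS07}. We use one transition
relation and one constant.

\begin{theorem}\label{thm:tower}
The sentence $\Theta_{2j+2}$, of rank $O(j)$, is not $\RR_{\tow(j)}$-invariant over
finite $2$-branching structures. If it is $\VV_h$-invariant over them, then
$2h+2 > j$. Thus the height of the tower in Theorem~\ref{thm:branch}, and the index
$4q$ in Theorem~\ref{thm:main}, are optimal up to constant factors.
\end{theorem}
\begin{proof}
Put $n_0 := 3$ and $n_{j+1} := 2^{n_j - 1}$, so that $n_j \geq \tow(j) + 2$. We define
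how to \emph{equip} a directed path with $n_j$ vertices. For $j=0$, do nothing. For a
path with $n_{j+1}$ vertices:
\begin{itemize}
\item add a complete binary tree with $n_{j+1}$ leaves, directed away from its root;
\item add an edge from the last vertex of the path to the root;
\item add edges matching the leaves bijectively to the vertices of the path;
\item equip each branch of the tree, which has $n_j$ vertices.
\end{itemize}

We claim that an equipped path with $n_j$ vertices is a $(2j+1)$-walk, and that all
added vertices lie in the $(2j+1)$-view of its last vertex. This is clear for $j=0$.
For $j+1$, a branch followed by one edge is a $(2j+2)$-walk. So the path lies in the
$(2j+2)$-view of the root, and is a $(2j+3)$-walk. Each added vertex is reached from
the last vertex by concatenating at most three $(2j+1)$-walks, and so by a
$(2j+3)$-walk. This proves the claim.

Let $\Fs_j$ be an equipped path with $n_j$ vertices, pointed at its first vertex. By
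the claim, it is $(2j+2)$-visible. Equipping a path gives a new successor only to its
last vertex. Hence $\Fs_j$ is $2$-branching, and the last vertex $b$ of the original
path is at distance $n_j - 1 > \tow(j)$. By the Certificate Lemma, in a suitable
expansion the truth of $\Theta_{2j+2}$ changes when $P = \emptyset$ is replaced by
$P = \{b\}$. This proves the first statement.

If the sentence is $\VV_h$-invariant, then $b$ must lie in $\VV_h\Fs_j$. By
Lemma~\ref{lem:radius}, $k_h > \tow(j)$. For $D = 2$, an easy induction gives
$k_h \leq \tow(2h+2)$, and so $2h+2 > j$.
\end{proof}

\section{Limits on effective characterisations}

One might still hope to capture the finite invariants by some fragment of first-order
logic larger than the bounded one. We show that this is impossible, already for
pointed directed graphs, that is, for one constant and one relation. For preservation
under extensions, Dawar and Sankaran \cite{DS21} ruled out every bounded level of
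quantifier alternation, and Gurevich \cite{Gur84} showed that the classical
translation has no computable bound.

\begin{theorem}\label{thm:nosyntax}
Over finite pointed directed graphs, there is no recursively enumerable set $\Sigma$
of $\RR$-invariant first-order sentences such that every $\RR$-invariant first-order
sentence is equivalent to a member of $\Sigma$.
\end{theorem}

\begin{theorem}\label{thm:nobound}
Over all pointed directed graphs, there is no computable function $f$ such that every
$\RR$-invariant sentence of quantifier rank $q$ is $\RR_{f(q)}$-invariant.
\end{theorem}

\subsection{An encoding}

Let $\Cs$ be a structure with two constants $\mathsf{s},\mathsf{t}$ and finitely many
binary relations, one of which is $S$. Unary predicates are treated as subsets of the
diagonal. The directed graph $G(\Cs)$, pointed at $\mathsf{s}$, consists of:
\begin{itemize}
\item the elements of $\Cs$, with the edges $S$;
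\item for each relation $R$ and pair $(a,b) \in R$, new vertices $e,e'$ with edges
$e \to a$, $e \to e'$ and $e' \to b$;
\item a marker vertex whose successors are the elements of $\Cs$, and for each $R$, a
marker vertex whose successors are the vertices $e$ belonging to $R$;
\item an \emph{apex} $z$, with an edge $\mathsf{t} \to z$, and edges from $z$ to every
vertex including itself.
\end{itemize}
Let $G^-(\Cs)$ be the result of deleting all edges starting at the apex.

From a sentence $\theta$ we can compute a sentence $\widehat{\theta}$ expressing:
\begin{quote}
some closed substructure containing the distinguished vertex is isomorphic, as a
pointed graph, to $G(\Cs)$ for some $\Cs \models \theta$.
\end{quote}
Indeed, we quantify existentially over the apex, the markers and $\mathsf{t}$. The
substructure is the set of successors of the apex. We say that it is closed and has
the form above, and we interpret $\theta$ in the structure which it encodes. Two
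observations follow.
\begin{description}
\item[(E1)] $\widehat{\theta}$ is false in every graph without loops.
\item[(E2)] Suppose that $\mathsf{t}$ is $S$-reachable from $\mathsf{s}$ in every
(finite) model of $\theta$. Then $\widehat{\theta}$ is $\RR$-invariant over all
(finite) graphs.
\end{description}
For (E2), each relevant $G(\Cs)$ is generated by $\mathsf{s}$. So $\widehat{\theta}$
says that the generated substructure is one of these graphs.

\subsection{Proofs of the theorems}

We use deterministic two-counter machines, started with both counters zero, in which
every non-halting configuration has a next configuration. Their halting problem is
undecidable \cite{Min67}.

\begin{proof}[Proof of Theorem~\ref{thm:nosyntax}]
Let $M$ be a machine with state set $Q$, and let $[n] := \{0,\ldots,n-1\}$. For
$n \geq 1$, define a structure $\Cs_n$ on
$[n] \sqcup (Q \times [n]^3) \sqcup \{\mathsf{t}\}$. It carries the order of $[n]$,
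the three projections onto $[n]$, and a predicate for each state. A tuple represents a
state, two counter values and a clock, and $\mathsf{s}$ is the initial configuration
with clock $0$. From each tuple with a non-halting state there is one $S$-edge. It
leads to the next configuration with the clock increased by one if that tuple exists,
and to $\mathsf{t}$ otherwise. There are no other $S$-edges.

From $M$ we can compute a sentence $\theta_M$ whose finite models are the $\Cs_n$, up
to isomorphism. Put $G_n := G(\Cs_n)$ and $G_n^- := G^-(\Cs_n)$. Both are obtained
from $([n],<)$ by first-order interpretations, in finitely many copies of Cartesian
powers of $[n]$, which are computable from $M$. Any two finite linear orders with at
least $2^r$ elements are $\equiv_r$-equivalent \cite[Theorem 3.6]{Lib04}. So there is
a computable function $n(M,q)$ such that
\begin{equation}\label{eq:pump}
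G_n \equiv_q G_{n'} \quad\text{and}\quad G_n^- \equiv_q G_{n'}^-
\qquad\text{for all } n,n' \geq n(M,q).
\end{equation}

Suppose that $\Sigma$ exists. Say that $\psi \in \Sigma$, of rank $q$,
\emph{certifies} $M$ if it distinguishes $G_n$ from $G_n^-$ for $n = n(M,q)$. The set
of certified machines is recursively enumerable.

If $M$ does not halt, then $\mathsf{t}$ is reachable in every $\Cs_n$. By (E2),
$\widehat{\theta}_M$ is invariant in the finite. It holds in every $G_n$, and by (E1)
in no $G_n^-$. Its equivalent in $\Sigma$ therefore certifies $M$.

If $M$ halts, then for large $n'$ the apex of $G_{n'}$ is unreachable, so that
$\RR G_{n'} = \RR G^-_{n'}$. Every member of $\Sigma$ has the same truth value in
these two graphs. By \eqref{eq:pump}, none certifies $M$. Thus the non-halting
machines are recursively enumerable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nobound}]
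Given $M$, let $\theta$ say the following.
\begin{itemize}
\item The universe is linearly ordered, with first element $\mathsf{s}$ and last
element $\mathsf{t}$. The relation $S$ is the immediate successor relation, and every
element other than $\mathsf{t}$ has an immediate successor.
\item Every element $x$ carries a state and two counter values. The values are
elements $\leq x$, with $\mathsf{s}$ representing zero.
\item The element $\mathsf{s}$ carries the initial configuration, and consecutive
elements carry consecutive configurations.
\item An element carries a halting state iff it is $\mathsf{t}$.
\end{itemize}
Let $q$ be the rank of $\widehat{\theta}$, which is computable from $M$.

If $M$ halts after $N$ steps, then $\theta$ has just one model $\Cs$ up to
isomorphism, finite or infinite, and it has $N+1$ elements. By (E2),
$\widehat{\theta}$ is invariant over all graphs, and it holds in $G(\Cs)$. For
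$k \leq N$, the graph $\RR_k G(\Cs)$ has no loops, so $\widehat{\theta}$ fails there.
Hence $f(q) > N$. A computable $f$ would therefore decide the halting problem.
\end{proof}

\subsection{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:nobound} apply to the same invariant sentences
over arbitrary structures. Measured by the comonads $\RR_k$, the reach of these
sentences has no computable bound. Measured by visibility, it is linear in the
quantifier rank, and the same bound holds in the finite.

The Certificate Lemma uses a $4$-ary auxiliary relation. So the necessity of the
condition in Theorem~\ref{thm:dich}, and the lower bounds in Theorem~\ref{thm:tower},
are proved for the general bounded fragment. The upper bounds hold in every
vocabulary, including that of hybrid logic.

\begin{question}
Over which classes of finite frames is every invariant sentence bounded, if only unary
predicates may be added to the frame?
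\end{question}

\end{document}
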